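# A short proof of Winkelmann's theorem on discrete Zariski-dense subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a linear algebraic group over a local field $k$ of characteristic zero. A subgroup of $G(k)$ may be discrete for the topology coming from $k$ and still lie in no proper algebraic subgroup of $G$. Winkelmann [11, Theorem 1] determined the non-solvable groups in which this happens. The purpose of this article is to give an elementary proof of his result.

**Theorem 1 (Winkelmann).** *Let $k$ be a local field of characteristic zero, and let $G$ be a Zariski-connected $k$-group with radical $R\ne G$. Each of the following conditions implies all the others.*

- *(i) The group $(G/R)(k)$ is not compact.*
- *(ii) The group $G(k)/R(k)$ is not compact.*
- *(iii) There is a non-trivial $k$-split torus in $G/R$.*
- *(iv) The locally compact group $G(k)$ is non-amenable.*
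- *(v) Some discrete subgroup of $G(k)$ is Zariski-dense in $G$.*

Over $\mathbb C$ condition (iii) always holds, so every non-solvable connected complex linear algebraic group has a discrete Zariski-dense subgroup.

The proof in [11] starts from an arithmetic lattice in a simple quotient of $G$. It relies on reduction theory, the Borel–Wang density theorem, the theorem of Tits on Zariski-dense free subgroups [10], and a finiteness theorem of Borel and Serre. The converse rests on the Tits alternative. The equivalence of (i) and (iii), a case of the theorem of Bruhat, Tits and Rousseau (see [8]), is quoted. Today the lattice could be replaced by one of Benoist's Schottky groups [1], [2]. These are built in reductive groups from proximal elements in a family of representations, and one would still have to lift them through the radical and prove the converse.

We use none of these results. Instead we compare the five conditions with a sixth:

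- *(vi) There is a non-trivial $k$-homomorphism $SL_2\to G$.*

If (vi) holds, one identity for binary forms yields a ping-pong argument in an arbitrary faithful representation of $G$. Neither irreducibility nor proximality is required, so the radical needs no separate treatment. If (vi) fails, we rule out (v) by examining a matrix of minimal distance from the identity. Both arguments are the same for archimedean and non-archimedean fields.

The underlying ideas have a long history. Ping-pong in projective space is the method of Tits [10]. Breuillard and Gelander [5, §3] obtain free generators by multiplying one contracting element on both sides by separating elements, and our generators are an explicit variant of theirs. For generic choices of generators see [2], [6] and [12]; the last paper shows that in a non-amenable real Lie group the tuples of two or more elements generating discrete subgroups form a set of positive measure. Section 4 adapts the commutator argument of Bieberbach and Zassenhaus and the contraction used in the proof of Auslander's theorem (see [9, Ch. VIII]). The rescaling of an unbounded orbit in Lemma 1 and the induction on dimension in Lemma 2 are folklore. Our contribution is the short route through these ideas, in particular the use of identity (1) below.

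By a $k$-group we mean a linear algebraic group defined over $k$, and we use the basic theory in [3] freely. Semisimple groups are understood to be Zariski-connected. Topological words without the prefix "Zariski-" refer to the topology given by the absolute value of $k$. From now on $G$ is a Zariski-connected $k$-group.

## 2. Preparations

We list the textbook results that will be needed. The first consists of two consequences of the implicit function theorem [7, §3.1].

**Theorem A.** *(a) A surjective $k$-homomorphism $G\to H$ with kernel $L$ induces an open map $G(k)\to H(k)$. Hence it identifies $G(k)/L(k)$ with an open, and therefore closed, subgroup of $H(k)$.*

*(b) The $k$-points of a proper Zariski-closed subset of $G$ form a closed nowhere dense subset of $G(k)$.*

The second concerns finite-dimensional Lie algebras and representations over $k$ [4, Ch. I §6, Ch. VIII §§1, 11].

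**Theorem B.** *(a) (Levi) A surjective homomorphism onto a semisimple Lie algebra splits.*

*(b) (Jacobson–Morozov) If a semisimple Lie algebra has an element $y\neq0$ with $\operatorname{ad}y$ nilpotent, then it contains a copy of $\mathfrak{sl}_2(k)$.*

*(c) Every representation of $\mathfrak{sl}_2(k)$ is the differential of a representation of $SL_2$. Every representation of $SL_2$ is a direct sum of spaces of homogeneous polynomials in two variables, on which $SL_2$ acts by linear substitution.*

**Lemma 1.** *Let $G\to S$ be a surjective $k$-homomorphism onto a semisimple group. If $S(k)$ is not compact, then $G$ satisfies (vi).*

*Proof.* Put $\mathfrak s=\operatorname{Lie}(S)$. The adjoint representation has finite kernel and maps $S$ onto a $k$-subgroup of $SL(\mathfrak s)$. By Theorem A(a), the set $\operatorname{Ad}(S(k))$ is closed in $\operatorname{End}(\mathfrak s)$ and not compact. Hence some $x\in\mathfrak s$ has an unbounded orbit. Rescaling and passing to a subsequence, we find $g_n\in S(k)$ and scalars $t_n\to0$ with
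$$t_n\operatorname{Ad}(g_n)x\longrightarrow y\ne0 .$$
The operator $\operatorname{ad}(t_n\operatorname{Ad}(g_n)x)$ has the same characteristic polynomial as $t_n\operatorname{ad}x$, so $\operatorname{ad}y$ is nilpotent.

By Theorem B(b) and (a), $\operatorname{Lie}(G)$ contains $\mathfrak{sl}_2(k)$. Embed $G$ in some $GL(V)$. By Theorem B(c), this subalgebra integrates to a non-trivial $k$-homomorphism $SL_2\to GL(V)$. The image is Zariski-connected and its Lie algebra lies in $\operatorname{Lie}(G)$, so it is contained in $G$ [3, 7.1]. ∎

**Lemma 2.** *Let $O_1,\dots,O_r$ be non-empty open subsets of $G(k)$, where $r\ge\dim G$. Then there are elements $\gamma_i\in O_i$ which generate a Zariski-dense subgroup.*

*Proof.* We choose the $\gamma_i$ successively. Let $H_i$ be the identity component of the Zariski-closure of $\langle\gamma_1,\dots,\gamma_i\rangle$, with $H_0=\{1\}$. It suffices to achieve $\dim H_i>\dim H_{i-1}$ whenever $H_{i-1}\ne G$.

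For $n\ge1$ the Zariski-closed set $\{g:g^n\in H_{i-1}\}$ is then proper, because the differential of $g\mapsto g^n$ at $1$ is multiplication by $n$. By Theorem A(b) and Baire's theorem, some $\gamma_i\in O_i$ has no positive power in $H_{i-1}$. It does have a positive power in $H_i$. Thus $H_{i-1}\subsetneq H_i$, and the dimension increases. ∎

## 3. Non-amenable groups

**Proposition 1.** *Assume that $G$ satisfies (vi). Then for every $r\ge\dim G$ the group $G(k)$ has a discrete Zariski-dense subgroup which is free of rank $r$.*

*Proof.* Embed $G$ in some $GL(V)$ and decompose $V$ under $SL_2$ as in Theorem B(c). Let $m\ge1$ be the largest degree that occurs. The elementary matrices of $SL_2(k)$ give elements $u$ and $v_t$ ($t\in k$) of $G(k)$, acting on each summand by
$$(up)(X,Y)=p(X,X+Y),\qquad (v_tp)(X,Y)=p(X+tY,Y).$$
As $|t|\to\infty$, the operators $t^{-m}v_t$ converge to an operator $N\ne0$. It vanishes on the summands of degree less than $m$, and on those of degree $m$ it is $p\mapsto p(1,0)Y^m$. Since $u^jY^m=(jX+Y)^m$, we have
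$$Nu^jN=j^mN\qquad(j\in\mathbb Z).\tag{1}$$
Let $E,F\subset\mathbb P(V)$ be the projective subspaces given by the image and the kernel of $N$. By (1), $E\subset F$, whereas $u^jE\cap F=\emptyset$ for $j\ne0$.

Put $J=\{\pm1,\dots,\pm2r\}$. Choose a compact set $K\subset\mathbb P(V)\setminus F$ whose interior $K^\circ$ contains $u^jE$ for all $j\in J$. Let $W$ be the set of all $A\in\operatorname{End}(V)$ which annihilate no line belonging to $K$ and satisfy
$$u^jAK\subset K^\circ\qquad\text{for all }j\in J.$$
This set is open because $K$ is compact. It contains $N$ and is stable under non-zero scalars, so it contains $v_t$ and $v_t^{-1}=v_{-t}$ for large $|t|$. Therefore
$$\Omega=\{g\in G(k):\ g\in W,\ g^{-1}\in W\}$$
is open and non-empty. By Lemma 2, applied to the sets $u^i\Omega u^i$, there are $g_1,\dots,g_r\in\Omega$ such that the elements
$$\gamma_i=u^ig_iu^i\qquad(1\le i\le r)$$
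generate a Zariski-dense subgroup $\Gamma$.

Put $g_{-i}=g_i^{-1}$ and $\gamma_{-i}=u^{-i}g_{-i}u^{-i}=\gamma_i^{-1}$. A non-empty reduced word has the form
$$w=\gamma_{i_1}\cdots\gamma_{i_l}=(u^{i_1}g_{i_1})(u^{i_1+i_2}g_{i_2})\cdots(u^{i_{l-1}+i_l}g_{i_l})\,u^{i_l}.$$
Since the word is reduced, every exponent of $u$ on the right belongs to $J$. The last factor maps $E$ into $K$, and each bracket maps $K$ into itself. Hence $wE\subset K$.

Fix a point $z\in E$. As $E\subset F$, we have $z\notin K$. So $\{g\in G(k):gz\notin K\}$ is an open neighbourhood of $1$ containing no non-empty reduced word. This shows both that $\Gamma$ is free on the $\gamma_i$ and that it is discrete. ∎

## 4. Amenable groups

We now treat the groups for which (vi) fails. They will turn out to be the amenable ones.

Give the $n\times n$ matrices the operator norm of the maximum norm on $k^n$, and put
$$B=\{g:\|g-1\|<1/4\}.$$
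This is a relatively compact open subset of $GL_n(k)$, and $\|g^{-1}\|\le4/3$ for $g\in B$. The commutator $[x,y]=xyx^{-1}y^{-1}$ satisfies
$$[x,y]-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1},$$
and consequently
$$\|[x,y]-1\|\le\tfrac89\|y-1\|\qquad(x,y\in B).\tag{2}$$

**Proposition 2.** *If (vi) fails and $G(k)$ has a discrete Zariski-dense subgroup $\Gamma$, then $G$ is solvable.*

*Proof.* Suppose that $G$ is not solvable. Since $[\Gamma,\Gamma]$ is Zariski-dense in $[G,G]$, we may descend the derived series and assume $G=[G,G]\ne\{1\}$. Let $\pi:G\to S$ be the projection onto the adjoint group of $G/R$. The group $S$ is non-trivial and has trivial centre.

Embed $G$ in $GL_n$, using a basis adapted to a composition series of the $G$-module $k^n$. Then every $g\in G$ is block upper triangular. Taking the block diagonal part defines a $k$-homomorphism $\delta$. The group $\delta(G)$ acts faithfully and completely reducibly, so it is reductive. Being perfect, it is semisimple. By Lemma 1, $\delta(G)(k)$ is compact.

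The closure of $\delta(\Gamma)$ is thus compact, and the open sets $\delta(\gamma)B$ with $\gamma\in\Gamma$ cover it. Hence finitely many translates of
$$\Sigma=\{\gamma\in\Gamma:\delta(\gamma)\in B\}$$
cover $\Gamma$. As $G$ is irreducible, $\Sigma$ is Zariski-dense, and so $\pi(\Sigma)$ has trivial centralizer in $S$. The Zariski topology being noetherian, there is a finite set $\Phi\subset\Sigma$ such that $\pi(\Phi)$ already has trivial centralizer.

For $t\in k^*$, conjugation by the block scalar matrix $\operatorname{diag}(t^{-1},t^{-2},\dots)$ multiplies the block in position $(a,b)$ by $t^{b-a}$. As $t\to0$, the conjugates of each $x\in\Phi$ therefore tend to $\delta(x)\in B$. After rescaling the basis we may thus assume $\Phi\subset B$.

Consider the set
$$M=\{\gamma\in\Gamma\cap B:\pi(\gamma)\ne1\}.$$
It is finite because $\Gamma$ is discrete. It meets $\Phi$, since otherwise all of $S$ would centralize $\pi(\Phi)$. Choose $y\in M$ with $\|y-1\|$ minimal. For $x\in\Phi$, inequality (2) shows that $[x,y]\in\Gamma\cap B$ is strictly closer to $1$ than $y$, and hence $\pi([x,y])=1$. So $\pi(y)\neq1$ centralizes $\pi(\Phi)$, a contradiction. ∎

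To finish, recall the elementary properties of amenability [13, §4.1]. Solvable groups and compact groups are amenable, the property passes to extensions and to closed subgroups, and it fails for a discrete free group of rank at least two.

*Proof of Theorem 1.* Conditions (v) and (vi) are equivalent by Propositions 1 and 2. The remaining conditions are linked to (vi) as follows.

(vi)⇒(iv). Proposition 1 gives a discrete, hence closed, non-commutative free subgroup of $G(k)$.

(iv)⇒(ii). If $G(k)/R(k)$ is compact, then $G(k)$ is amenable, since $R(k)$ is solvable.

(ii)⇒(i). By Theorem A(a), $G(k)/R(k)$ is a closed subgroup of $(G/R)(k)$.

(i)⇒(vi). This is Lemma 1 with $S=G/R$.

(vi)⇒(iii). The composite $SL_2\to G/R$ is non-trivial, because $SL_2$ is perfect and $R$ is solvable. Its kernel is therefore finite, and the image of the diagonal torus is a one-dimensional $k$-split torus.

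(iii)⇒(i). The group $(G/R)(k)$ has a closed subgroup isomorphic to $k^*$. ∎
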